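\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\title[Circle Maps with Liouville Frequencies]{Smooth Conjugacy of Quasiperiodic Random Circle Maps with Liouville Frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Rotation number, random circle map, rotations reducibility, Liouville frequency}

\begin{document}

\begin{abstract}
We study when a quasiperiodically driven circle map, close to a rotation and with Diophantine rotation number, is smoothly conjugate to a random rotation. We prove this for analytic and Gevrey maps over a class of frequencies that contains super-Liouvillean numbers, and we show that it fails for some irrational frequencies, even for analytic maps. As an application, for almost every rotation number we determine exactly the frequencies for which the conjugacy theorem holds in all Gevrey classes.
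\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the conjugacy problem for random maps of the circle that are driven by a translation of a torus.

Let $\T=\R/\Z$ and $e(t)=e^{2\pi it}$, and let $\|t\|_\T$ be the distance from $t$ to $\Z$. Fix $\rho\in\R$ and $\alpha\in\R^d$ with $1,\alpha_1,\dots,\alpha_d$ rationally independent. A real function $p$ on $\T^d\times\T$ with $\partial_xp>-1$ defines a random circle map, which we write as the skew product
\[
f_p(\omega,x)=(\omega+\alpha,\ x+\rho+p(\omega,x)).
\]
Its rotation number $\rot(p)$ exists, is monotone and continuous in $p$, and is preserved by conjugacies of the form $H(\omega,x)=(\omega,x+h(\omega,x))$; see \cite{Herman} and \cite[Theorem A]{LL}. We call $f_p$ \emph{$C^m$ rotations reducible} if, for a $C^m$ diffeomorphism $H$ of this form,
\[
H^{-1}\circ f_p\circ H(\omega,x)=(\omega+\alpha,\ x+g(\omega)).
\]

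For $s\ge1$ and $r>0$, let $G^s_r$ be the Banach space of real functions with
\[
\|p\|=\sum_{\nu=(k,l)\in\Z^d\times\Z}|\hat p(\nu)|\exp(r|\nu|^{1/s})<\infty,
\]
where $|\nu|$ is the $\ell^1$ norm. The case $s=1$ is the analytic one. We assume that, for some $\gamma,\tau>0$,
\begin{equation}\label{DC}
\|k\cdot\alpha+l\rho\|_\T\ge\gamma|\nu|^{-\tau}\qquad\text{for all }\nu=(k,l)\text{ with }l\ne0 .
\end{equation}

Li and Lu \cite[Theorem B]{LL} assume \eqref{DC} for all $\nu\neq0$, so that $\alpha$ is Diophantine. They show that $f_p$ is analytically conjugate to a translation if $p$ is small and analytic and $\rot(p)=\rho$. We ask how far the condition on $\alpha$ can be relaxed. The example $p=p(\omega)$ shows that one must then allow a nonconstant $g$.

For $d=1$, let $1=q_0\le q_1<q_2<\cdots$ be the continued fraction denominators of $\alpha$. Given $\sigma>0$, we write $\alpha\in\cT_\sigma$ if, for some $z_0\ge1$, the nondecreasing sequence
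\begin{equation}\label{rec}
z_{n+1}=\min\big\{(q_{n+1}/q_n)^\sigma z_n,\ e^{z_n}\big\}
\end{equation}
satisfies $z_n\ge\ln q_n$ for all $n$. The classes $\cT_\sigma$ increase with $\sigma$.

\vskip0.1in\noindent{\bf Theorem A.} {\it Let $s\ge1$ and $r>0$. Assume \eqref{DC} and one of the following.
\begin{itemize}
\item[(i)] {\bf One Frequency:} $d=1$ and $\alpha\in\cT_\sigma$ for some $\sigma<1/s$.
\item[(ii)] {\bf Several Frequencies:} $\|k\cdot\alpha\|_\T\ge\gamma\exp(-|k|^\beta)$ for some $\beta\ge1$ and all $k\in\Z^d\setminus\{0\}$.
\end{itemize}
Then there is $\eps>0$ such that $f_p$ is $C^\infty$ rotations reducible for every $p\in G^s_r$ with $\|p\|<\eps$ and $\rot(p)=\rho$. In case (ii), $\eps$ depends only on $d,s,r,\gamma,\tau,\beta$.}
\vskip0.1in

For the converse, let $d=1$ and assume that, for some $\gamma>0$,
\begin{equation}\label{typ}
\|k\alpha+l\rho\|_\T\ge\frac{\gamma}{l^2(|k|+2)\ln^2(|k|+2)}\qquad(k\in\Z,\ l\ne0).
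\end{equation}
For each $\alpha$ this holds for almost every $\rho$, by the Borel--Cantelli lemma. It implies \eqref{DC} with $\tau=4$. The set
\[
\cS=\{p\in G^s_r:\ \sup|\partial_xp|<1/2,\ \rot(p)=\rho\}
\]
is open in a closed subset of $G_r^s$. It is therefore a Baire space, and it contains $0$.

\vskip0.1in\noindent{\bf Theorem B.} {\it Let $d=1$, $s\ge1$ and $r>0$, and assume \eqref{typ}. Suppose that
\[
\alpha\notin\cT_{1001/s}\qquad\text{or}\qquad\limsup_{n\to\infty}q_n^{-1/s}\ln\ln q_{n+1}=\infty .
\]
Then the set of $p\in\cS$ for which $f_p$ is $C^{101}$ rotations reducible is meagre in $\cS$. In particular, there are arbitrarily small $p\in G^s_r$ with $\rot(p)=\rho$ for which $f_p$ is not $C^\infty$ rotations reducible.}
\vskip0.1in

Call $(\alpha,\rho)$ \emph{stable in $G^s$} if the conclusion of Theorem A holds for every $r>0$. Let $\exp^n$ denote the $n$-th iterate of $\exp$. The two theorems combine into exact criteria.

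\vskip0.1in\noindent{\bf Theorem C.} {\it Let $d=1$ and assume \eqref{typ}.
\begin{itemize}
\item[(i)] {\bf All Gevrey Classes:} $(\alpha,\rho)$ is stable in $G^s$ for every $s\ge1$ if and only if $\alpha\in\bigcap_{\sigma>0}\cT_\sigma$.
\item[(ii)] {\bf One Class:} Suppose that $q_{n+1}\ge e^{q_n}$ for all large $n$, and fix $s\ge1$, for instance $s=1$. Then $(\alpha,\rho)$ is stable in $G^s$ if and only if there is $C$ with $q_n\le\exp^n(C)$ for all $n$.
\end{itemize}}
\vskip0.1in

The closest earlier work is that of Krikorian, Wang, You and Zhou \cite{KWYZ}. They prove the conclusion of Theorem A for $d=1$ and $s=1$ when $\alpha$ is not super-Liouvillean, that is, when $\ln\ln q_{n+1}=O(\ln q_n)$. They work with flows, note that their results also hold for maps, and ask whether the results hold for every irrational $\alpha$. For $SL(2,\R)$ cocycles no condition on $\alpha$ is needed, by Avila, Fayad and Krikorian \cite{AFK} and Hou and You \cite{HY}. Theorem B answers the question of \cite{KWYZ} negatively for maps, so the linear theorem does not extend to the nonlinear setting. The class $\bigcap_\sigma\cT_\sigma$ strictly contains the frequencies of \cite{KWYZ}; see Section 4.

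Analytic flows with several frequencies beyond the Brjuno condition are treated by Liang, Jin, Wang and Shan \cite{LJWS}, and the analytic case of Theorem A(ii) may overlap with their result. For general torus maps, see Argentieri and Corsi \cite{AC}. Two devices in Section 2 come from \cite{KWYZ}: narrowing the strip to control the imaginary part of a large coboundary, and undoing these coboundaries at the end. Lemma \ref{avg} is an averaging argument of Neishtadt type \cite{Nei}. The recursion \eqref{rec} resembles the one in Yoccoz's condition $\mathcal H$ \cite{Yoccoz}.

We do not find the exact condition for a single class $G^s$ and arbitrary $\alpha$. It lies between $\bigcup_{\sigma<1/s}\cT_\sigma$ and $\cT_{1001/s}$. The numbers $101$ and $1001$ are not optimized.

Theorem A is proved in Section 2 and Theorem B in Section 3. Section 4 contains the proof of Theorem C and some examples.

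\section{\bf Smooth Conjugacy to a Random Rotation}

Let $U_\varrho$ be the complex strip in which all imaginary parts are less than $\varrho$ in modulus, and let $|\cdot|_\varrho$ be the supremum norm on it. All functions in this section are real for real arguments. Constants depend only on $d,s,r,\gamma,\tau$. Put $b=\tau+d+2$ and $\kappa=1/(10b+10)$.

The first lemma uses no condition on $\alpha$.

\begin{lemma}[Averaging]\label{avg}
Let $\eps$ be small, $\eps^\kappa\le\varrho\le1$ and $|p|_\varrho\le\eps$. Then there are $H=(\omega,x+h)$, $g=g(\omega)$ and $p_+$ such that $f_p\circ H=H\circ f_{g+p_+}$ and
\[
|h|_{\varrho/2}\le\eps^{3/4},\qquad |g|_{\varrho/2}\le2\eps,\qquad |p_+|_{\varrho/2}\le\exp(-\eps^{-\kappa}).
\]
\end{lemma}

\begin{proof}
Let $n=\lceil\eps^{-\kappa}\rceil$ and $\delta=\varrho/(4n)\ge\eps^{2\kappa}/8$. Start from $g_0=0$ and $p_0=p$. Suppose that we have reached $f_{g_j+p_j}$, with $|p_j|\le\eps e^{-j}$ on $U_{\varrho-2j\delta}$. Let $[p_j]$ be the average of $p_j$ in $x$, and put $g_{j+1}=g_j+[p_j]$. Then $|g_{j+1}|\le2\eps$. By \eqref{DC}, the equation
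\[
h_j(\omega+\alpha,x+\rho)-h_j(\omega,x)=p_j-[p_j]
\]
has a solution with $|h_j|+|\partial_xh_j|\le C\delta^{-b}\eps e^{-j}\le\eps^{3/4}\delta e^{-j}$ on $U_{\varrho-(2j+1)\delta}$. The map $(\omega,x+h_j)$ conjugates $f_{g_j+p_j}$ to $f_{g_{j+1}+p_{j+1}}$ if
\begin{align*}
p_{j+1}={}&p_j(\omega,x+h_j)-p_j(\omega,x)\\
&-h_j(\omega+\alpha,x+\rho+g_{j+1}+p_{j+1})+h_j(\omega+\alpha,x+\rho).
\end{align*}
The right side is a contraction in $p_{j+1}$ on the ball of radius $\eps$ over $U_{\varrho-(2j+2)\delta}$. Its fixed point satisfies
\[
|p_{j+1}|\le C\eps\delta^{-b-1}\cdot\eps e^{-j}\le\eps e^{-j-1}.
\]
The composition of $n$ such steps is the required $H$.
\end{proof}

Let $\Psi(K)=\max_{0<|k|\le K}\|k\cdot\alpha\|_\T^{-1}$.

\begin{prop}[Iteration]\label{iter}
There is $c>0$ with the following property. Suppose that positive sequences $L_j$ and $\Theta_j$ satisfy
\begin{itemize}
\item[(a)] $L_0\ge1/c$, $L_{j+1}\ge2L_j$, $\Theta_0\le c$ and $\Theta_{j+1}\le\Theta_j/8$;
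\item[(b)] $(\ln L_{j+1}+\ln\Theta_j^{-1})/L_j$ is at most $c$ and tends to $0$;
\item[(c)] $\Theta_{j+1}\Psi(8L_{j+1}^s/\Theta_j)\le e^{L_j/4}$.
\end{itemize}
If $\|p\|\le e^{-L_0}$ and $\rot(p)=\rho$, then $f_p$ is $C^\infty$ rotations reducible.
\end{prop}

\begin{proof}
Put
\[
\eps_j=e^{-L_j},\quad \varrho_j=\Theta_jL_j^{1-s},\quad \varrho'_j=\Theta_jL_{j+1}^{1-s},\quad \vartheta_j=\Theta_0L_j^{1-s}.
\]
Then $8\varrho_{j+1}\le\varrho_j'\le\varrho_j\le\vartheta_j$. By (b), $\varrho_j'\ge\eps_j^{cs}$ and $\varrho'_j=\eps_j^{o(1)}$.

Let $p^{(j)}$ be the part of the Fourier series of $p$ with $|\nu|\le(4L_j/r)^s$. For these $\nu$ we have $2\pi\vartheta_j|\nu|\le\frac r2|\nu|^{1/s}$ if $c$ is small. Hence
\begin{equation}\label{trunc}
|p^{(0)}|_{\vartheta_0}\le\eps_0,\qquad |p^{(j+1)}-p^{(j)}|_{\vartheta_{j+1}}\le\eps_j^2,\qquad \sup_{\T^{d+1}}|p-p^{(j)}|\le\eps_j^4 .
\end{equation}
We construct maps $W_j=(\omega,w_j)$, starting with the identity, such that $f_{p^{(j)}}\circ W_j=W_j\circ f_{p_j}$ and
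\[
|p_j|\le\eps_j,\qquad|\im w_j|\le\vartheta_j,\qquad|\partial_xw_j-1|\le1/2\qquad\text{on }U_{\varrho_j}.
\]

\emph{Step 1: adding Fourier modes.} Let $a,a'$ be real vectors with $|a'|_\infty<\varrho_j$. The harmonic function $\zeta\mapsto\im w_j(a+\zeta a')$ is bounded by $\vartheta_j$ for $0\le\im\zeta\le1$, and it vanishes for real $\zeta$. It is therefore bounded by $\vartheta_j\im\zeta$. Thus $|\im w_j|\le\vartheta_{j+1}$ on $U_{\varrho_j'}$. By \eqref{trunc} and the contraction principle, the equation
\[
w_j(\omega+\alpha,x+\rho+\tilde p)=w_j(\omega+\alpha,x+\rho+p_j)+(p^{(j+1)}-p^{(j)})\circ W_j
\]
has a solution with $|\tilde p|_{\varrho_j'/2}\le2\eps_j$. It satisfies $f_{p^{(j+1)}}\circ W_j=W_j\circ f_{\tilde p}$.

\emph{Step 2: averaging.} Apply Lemma \ref{avg} to $\tilde p$. We get $H_j=(\omega,x+h_j)$, $g$ and $p_+$ such that, on $U_{\varrho'_j/4}$,
\[
|h_j|\le\eps_j^{1/2},\qquad|g|\le4\eps_j,\qquad|p_+|\le\eps_{j+1}^2 .
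\]
The last bound uses $L_{j+1}\le e^{cL_j}$.

\emph{Step 3: removing the low modes of $g$.} Let $K=8L_{j+1}/\varrho_j'=8L_{j+1}^s/\Theta_j$. Write
\[
g=\hat g(0)+v_j(\omega+\alpha)-v_j(\omega)+g_{>K},
\]
where $v_j$ has degree at most $K$ and $g_{>K}$ contains the modes $|k|>K$. On $U_{\varrho_j'/8}$, using (c) for the second estimate,
\begin{gather*}
|g_{>K}|\le C\eps_j(\varrho'_j)^{-d}e^{-\pi K\varrho_j'/8}\le\eps_{j+1}^2,\\
|\nabla v_j|\le C\eps_j(\varrho'_j)^{-d-1}\Psi(K)\le\eps_j^{1/2}/(d\varrho_{j+1}).
\end{gather*}
So $|\im v_j|\le\eps_j^{1/2}$ on $U_{\varrho_{j+1}}$. The map $T_{v_j}=(\omega,x+v_j(\omega))$ therefore sends $U_{\varrho_{j+1}}$ into $U_{\varrho'_j/6}$, where $|\partial_xh_j|\le\eps_j^{1/4}$. Set
\[
W_{j+1}=W_j\circ H_j\circ T_{v_j},\qquad p_{j+1}=\hat g(0)+g_{>K}+p_+\circ T_{v_j}.
\]
The conjugacy relation holds, and Step 1 gives $|\im w_{j+1}|\le\vartheta_{j+1}$. The derivative $\partial_xw_{j+1}$ is a product of factors within $\eps_i^{1/4}$ of $1$, for $i\le j$, so it is within $1/2$ of $1$.

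On the real torus, $W_{j+1}^{-1}\circ f_p\circ W_{j+1}=f_{p^*}$ with $|p^*-p_{j+1}|\le2\eps_{j+1}^4$. Since $\rot(p^*)=\rho$, the function $p^*$ vanishes somewhere. Hence $|\hat g(0)|\le3\eps_{j+1}^2$ and $|p_{j+1}|_{\varrho_{j+1}}\le\eps_{j+1}$. This closes the induction.

\emph{Convergence.} Let $V_j=\sum_{i<j}v_i$ and $\mathbf H_j=W_j\circ T_{-V_j}$. Then
\[
\mathbf H_{j+1}=\mathbf H_j\circ(\omega,\ x+h_j\circ T_{-V_j}).
\]
By Cauchy's estimates, the derivatives of $V_j$ of order $m\geq1$ are $O(\varrho_j^{-m})$ on the real torus. So $h_j\circ T_{-V_j}$ has $C^m$ norm at most $\eps_j^{1/2-o(1)}$ for each $m$. These norms are summable, so $\mathbf H_j$ converges in $C^\infty$. The limit $H$ is a diffeomorphism because $|\partial_xw_j-1|\le1/2$. The displacement of $\mathbf H_j^{-1}\circ f_p\circ\mathbf H_j$ in the fibre is
\[
\rho+V_j(\omega+\alpha)-V_j(\omega)+O(\eps_j).
\]
Hence that of $H^{-1}\circ f_p\circ H$ does not depend on $x$.
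\end{proof}

For several frequencies we need scales at which $\Psi$ is small.

\begin{lemma}\label{scales}
Assume (ii) of Theorem A. Let $0<\delta<1$ and $a=2\beta/\delta$. If $X$ is large in terms of $d,\gamma,\beta,\delta$, then $\Psi(K)\le\exp(K^\delta)$ for some $K\in[X,X^{a^d}]$.
\end{lemma}

\begin{proof}
Suppose not, and let $K_i=X^{a^i}$ for $0\le i\le d$. Choose $0<|k_i|\le K_i$ and $\zeta_i\in k_i\cdot\alpha+\Z$ with $|\zeta_i|=1/\Psi(K_i)$. Then
\[
\gamma\exp(-K_i^\beta)\le|\zeta_i|\le\exp(-K_i^\delta).
\]
By Cramer's rule there is a nontrivial integer relation $\sum c_ik_i=0$ with $|c_i|\le d!K_d^d$. The sum $\sum c_i\zeta_i$ is an integer of modulus less than $1$, so it is zero. Let $i$ be the first index with $c_i\ne0$. Then $i<d$ and
\[
\gamma\exp(-K_i^\beta)\le|\zeta_i|\le(d+1)!K_d^d\exp(-K_i^{2\beta}).
\]
This is false for large $X$.
\end{proof}

\noindent{\bf Proof of Theorem A.} We construct the sequences of Proposition \ref{iter}.

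(i) Fix $\Lambda\ge2$ with $2^s\Lambda^{\sigma s-1}<1/8$. Choose a large $M$ and then a large $n_0$. Let $n_{j+1}$ be the first index with $q_{n_{j+1}}\ge\Lambda q_{n_j}$, and put
\[
K_j=q_{n_j},\qquad L_j=2^jMz_{n_j},\qquad\Theta_j=L_j^s/K_j .
\]
By \eqref{rec},
\[
\Theta_{j+1}/\Theta_j\le2^s(K_{j+1}/K_j)^{\sigma s-1}<1/8,\qquad\Theta_0\le(Mz_0)^sq_{n_0}^{\sigma s-1}.
\]
This gives (a). Next, $\ln z_{n_{j+1}}\le z_{n_{j+1}-1}\le\Lambda z_{n_j}$ and $\ln\Theta_j^{-1}\le\ln K_j\le z_{n_j}$. So the quotient in (b) is at most $(\ln(2^{j+1}M)+\Lambda+1)/(2^jM)$, and (b) holds.

Finally, $8L_{j+1}^s/\Theta_j=8K_{j+1}\Theta_{j+1}/\Theta_j<K_{j+1}$. Since $\Psi(K)\le2q_n$ for $K<q_n$, the left side of (c) is at most $2L_{j+1}^s\le2e^{csL_j}$. This gives (c).

(ii) Take $L_0$ large and $\Theta_j=\exp(-\sqrt{L_j})$. Given $L_j$, apply Lemma \ref{scales} with $X=\exp(2\sqrt{L_j})$ and $\delta=1/(6s)$. Define $L_{j+1}$ by $K=8L_{j+1}^s/\Theta_j$. Then $K^{1/3}\le L_{j+1}^s\le K$ and $\ln K\le2a^d\sqrt{L_j}$, which give (a) and (b). Also $\Psi(K)\le\exp(\sqrt{L_{j+1}})=\Theta_{j+1}^{-1}$, which gives (c). \hfill$\square$

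\vskip0.1in\noindent{\bf Remark.} Theorem A(ii) recovers the analytic conclusion of \cite[Theorem B]{LL}, with a threshold that depends on $\alpha$ only through $d,\gamma,\tau,\beta$. Indeed, for $s=1$, Step 1 applies to the whole remainder $p-p^{(j)}$. So $f_p$ is analytically conjugate to a map $f_{\tilde p}$ with $|\tilde p|_{\varrho_j/2}\le2\eps_j$, and $\eps_j$ is eventually smaller than any given power of $\varrho_j$. If $\alpha$ is Diophantine, the threshold in the proof of \cite[Theorem B]{LL} is a fixed power of the width of the strip. That theorem then applies for large $j$.

\section{\bf Obstructions to Smooth Conjugacy}

In this section $d=1$ and \eqref{typ} holds. We assume that the set of $p$ for which $f_p$ is $C^{101}$ rotations reducible is not meagre in $\cS$, and we derive the arithmetic conditions on $\alpha$.

The idea is as follows. An oscillation of size $1/Y$ in the $q_n$-th Birkhoff sum of $g$ forces $\ln q_{n+1}\le Y^3$. It also lets us create an oscillation at a later denominator, using a perturbation whose degree is only a power of $Y$. Repeating this produces the recursion \eqref{rec}.

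For some $M$, the closure of the set of $p$ that admit a conjugacy with $\|h\|_{C^{101}}\le M$ and $1+\partial_xh\ge1/M$ contains a ball
\[
\cU=\{p\in\cS:\|p-p_0\|\le2\eta\}.
\]
We take $\eta$ so small that $|\partial_xp|<1/2$ on the corresponding ball of $G_r^s$. By the Arzel\`a--Ascoli theorem we can fix, for each $p\in\cU$, a conjugacy $H$ to $(\omega+\alpha,\xi+g(\omega))$ such that $H$, $H^{-1}$ and $g$ are bounded in $C^{100}$, uniformly in $p$.

From now on, the constants $C,c$ and the meaning of ``large'' depend only on $\cU,M,\gamma,r,s$. Put
\[
g_j(\omega)=\sum_{i<j}g(\omega+i\alpha),\qquad a_n(p)=\max_\omega|g_{q_n}(\omega)-q_n\rho| .
\]
Note that $\int g=\rho$.

Write $H^{-1}(\omega,y)=(\omega,u(\omega,y))$ and $b_i=(\partial_y^iu)\circ f_p$. For a function $P$ on $\T^2$, put $A_P=(Pb_1)\circ H$. For the constant function $1$ we have $A_1\ge c$ and $\|A_1\|_{C^{99}}\le C$.

Let $\|p-p_0\|\le\eta$. Let $P$ be real with $|P|\le C$, and let $t>0$ satisfy $2t\|P\|\le\eta$. By monotonicity and continuity of the rotation number, there is a constant $\lambda$ with $|\lambda|\le t\sup|P|$ such that
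\[
p^*=p+tP+\lambda\in\cU .
\]
We mark objects that belong to $p^*$ with a star. The fibre component of $H^{-1}\circ f_{p^*}\circ H$ is
\begin{equation}\label{pert}
\xi+g(\omega)+tA_P+\lambda A_1+\tfrac12\big((tP+\lambda)^2b_2\big)\circ H+O(t^3).
\end{equation}

We shall use two facts on trigonometric polynomials. First,
\begin{equation}\label{cost}
\deg P\le D,\ D\ge1,\ |P|\le C\quad\Longrightarrow\quad\|P\|\le\exp(CD^{1/s}).
\end{equation}
Second, for each integer $L\ge1$ there is $P_L$ of degree at most $L^2$ with
\begin{equation}\label{approx}
|P_L|\le C,\qquad A_{P_L}=e(L\xi)+E,\qquad\|E\|_{C^{10}}\le CL^{-75}.
\end{equation}
To obtain $P_L$, truncate the Fourier series of $e(Lu)/b_1$. Its coefficients are $O(L^{99}|\nu|^{-99})$, so the tail has $C^{10}$ norm $O(L^{99}L^{-174})$.

\begin{prop}[Slow Passage Through a Resonance]\label{fail}
Let $\|p-p_0\|\le\eta$. If $Y$ is large, $Y\ge q_n$ and $a_n(p)\ge1/Y$, then $\ln q_{n+1}\le Y^3$.
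\end{prop}

\begin{proof}
Put $q=q_n$, $Q=q_{n+1}$ and $L=\lceil Y\rceil$, and suppose that $Q>e^{Y^3}$. In this proof, $\epsilon$ denotes any error bounded by $Q^{-1}$ times a fixed power of $L$.

The oscillation of $g_q$ is at least $1/Y$. So there is $\omega_0$ for which $j_0=Lg_q(\omega_0)$ is an integer. Let
\[
\chi(\omega)=\frac1q\sum_{i=0}^{q-1}e(i(\omega-\omega_0)),\qquad P=\operatorname{Re}(\chi P_L),\qquad t=Q^{-1/2}.
\]
By \eqref{cost}, $2t\|P\|\le\eta$, so $p^*$ is defined. Recall that $\|q\alpha\|_\T<1/Q$. For $j<qL$ it follows that, up to $\epsilon$, the value $\chi(\omega_0+j\alpha)$ is $1$ if $q\mid j$ and is $0$ otherwise. Also $g_{iq}(\omega_0)=ig_q(\omega_0)+\epsilon$ for $i\le L$.

By \eqref{pert}, the $qL$-th iterate of $H^{-1}\circ f_{p^*}\circ H$ over $\omega_0$ is $\xi\mapsto\xi+j_0+t\varphi(\xi)+\epsilon$, where
\[
\varphi(\xi)=\sum_{j<qL}\big(A_P+\tfrac\lambda tA_1\big)(\omega_0+j\alpha,\ \xi+g_j(\omega_0)).
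\]
We have $|\varphi|\le CL^2$. By \eqref{approx}, the terms with $A_P$ add up to $L\cos2\pi L\xi+O(1)$. Each term with $A_1$ has $L$-th Fourier coefficient $O(L^{-99})$. Therefore $\hat\varphi(L)=L/2+O(1)$.

Now let $W$ be the fibre map of $(H^*)^{-1}\circ H$ over $\omega_0$. The same iterate equals $W^{-1}(W(\xi)+\theta)+j_0+\epsilon$ for a constant $\theta$. Comparing the two expressions gives $|\theta|\le CtL^2$, and then $t\varphi=\theta/W'+\epsilon$. Since $1/W'$ is bounded in $C^{99}$, we get $\hat\varphi(L)=O(1)$. This is a contradiction.
\end{proof}

Let $\eta_m=\eta/(4q_m)$, so that $\sum_m\eta_m\le\eta$. Let $C_1$ be a large absolute constant, fixed in Lemma \ref{test}. Write $N=q_m$. We say that $p$ is \emph{$(m,t)$-flat} if $\|p-p_0\|\le\eta$, $N$ is large, and
\begin{gather*}
0<t\le N^{-C_1},\qquad q_{m+1}\ge t^{-3},\\
a_m(p^*)\le t^3\quad\text{for all }p^*\in\cS\text{ with }\|p^*-p\|\le\eta_m .
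\end{gather*}
For such a $p$, put $v=-N^{-1}\sum_{j<N}(g_j-j\rho)$. Then $\|v\|_{C^{100}}\le CN$ and
\begin{equation}\label{cob}
g=\rho+v(\omega+\alpha)-v(\omega)+(g_N-N\rho)/N .
\end{equation}
So $\Phi(\omega,x)=H(\omega,x+v(\omega))$ conjugates $f_p$ to the translation by $(\alpha,\rho)$, up to $O(t^3)$.

Let $\tilde A_P(\omega,x)=A_P(\omega,x+v(\omega))$, and denote its Fourier coefficients by $\hat A_P(k,l)$. Define
\begin{gather*}
\mu(k,l)=l\big[\cot\pi(k\alpha+l\rho)+\cot\pi((k-N)\alpha+l\rho)\big],\\
B(P,P')=\sum_{l\ne0}\sum_k\mu(k,l)\,\hat A_P(k,l)\,\hat A_{P'}(N-k,-l).
\end{gather*}
The bilinear form $B$ is symmetric, because $\mu(N-k,-l)=\mu(k,l)$.

\begin{lemma}\label{test}
Let $p$ be $(m,t)$-flat. Let $P$ be a real trigonometric polynomial of degree at most $N$ with $|P|\le C$, $\int A_P=0$ and $2t\|P\|\le\eta_m$. Then
\[
|\hat A_P(N,0)|\le t^{1/2},\qquad|B(P,P)|\le C .
\]
\end{lemma}

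\begin{proof}
Write $O_*(y)$ for a quantity bounded by $Cy$ times an absolute power of $N$. The constant $C_1$ is chosen large compared with all these powers.

Let $p^*=p+tP+\lambda$. By \eqref{pert} and \eqref{cob}, $\Phi^{-1}\circ f_{p^*}\circ\Phi=f_\varphi$ with
\[
\varphi=t\tilde A_P+\lambda\tilde A_1+\tfrac12\big((tP+\lambda)^2b_2\big)\circ\Phi+O(t^3).
\]
By flatness, $\Phi^*$ conjugates $f_{p^*}$ to the translation up to $O(t^3)$. Write $(\Phi^*)^{-1}\circ\Phi=(\omega,x+w)$. Then $\|w\|_{C^{100}}=O_*(1)$ and
\[
w(\omega+\alpha,x+\rho+\varphi)-w(\omega,x)+\varphi=O(t^3).
\]
Let $Sw=w(\omega+\alpha,x+\rho)$. First, $Sw-w=O_*(t)$. For $l\neq0$, the coefficient $\hat w(\nu)$ is therefore both $O_*(t)|\nu|^4$ and $O_*(1)|\nu|^{-100}$. Taking the geometric mean with weights $0.9$ and $0.1$ shows that $w_x$ and $w_{xx}$ are $O_*(t^{0.9})$. Hence
\begin{equation}\label{second}
Sw-w+\varphi+\varphi\,Sw_x=O_*(t^{2.9}).
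\end{equation}
Integrating \eqref{second} gives $\lambda=O_*(t^{1.9})$. Thus $Sw-w+t\tilde A_P=O_*(t^{1.9})$. The same interpolation now yields $Sw_x=-tZ+O_*(t^{1.7})$, where
\[
Z=\sum_{l\ne0}\sum_k2\pi il\,\frac{e(k\alpha+l\rho)}{e(k\alpha+l\rho)-1}\,\hat A_P(k,l)\,e(k\omega+lx).
\]
Here $|Z|\le C\|\tilde A_P\|_{C^8}\le CN^{16}$. Substituting in \eqref{second},
\[
Sw-w+t\tilde A_P+\lambda\tilde A_1+t^2R=O_*(t^{2.7}),\qquad R=\tfrac12(P^2b_2)\circ\Phi-\tilde A_PZ .
\]
Integrating once more gives $|\lambda|\le Ct^2N^{16}$.

Now take the Fourier coefficient at $(N,0)$. That of $Sw-w$ is $O_*(t^3)$, because $\|N\alpha\|_\T\le t^3$. Also $\hat A_1(N,0)=O(N^{-99})$, because averaging in $x$ removes $v$. So
\[
t\hat A_P(N,0)+t^2\hat R(N,0)=O(t^2).
\]
Since $|R|\le CN^{16}$, the first claim follows. Adding the same relation for $-P$ gives $\hat R(N,0)=O(1)$. The first term of $R$ is bounded, so the coefficient of $\tilde A_PZ$ at $(N,0)$ is $O(1)$. This coefficient equals $\frac\pi2B(P,P)$. To see this, use
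\[
\frac{e(\psi)}{e(\psi)-1}=\frac12-\frac i2\cot\pi\psi
\]
and symmetrize under $(k,l)\mapsto(N-k,-l)$.
\end{proof}

\begin{prop}[Creating an Oscillation]\label{seed}
If $p$ is $(m,t)$-flat, then $t\ge\exp(-CN^{1/s})$.
\end{prop}

\begin{proof}
The function $F(\omega)=\int A_1(\omega,\xi)\,d\xi$ is bounded in $C^1$, and $F\ge c$. Let $P=\cos2\pi N\omega-\theta$, where the constant $\theta=O(1/N)$ is chosen so that $\int A_P=0$. Then
\[
\hat A_P(N,0)=\tfrac12\textstyle\int F+O(1/N).
\]
This exceeds $t^{1/2}$ in modulus, so Lemma \ref{test} forces $2t\|P\|>\eta_m$. Now use \eqref{cost}.
\end{proof}

The next proposition is the main step. It creates an oscillation at frequency $N$ with polynomials of degree far below $N$.

\begin{prop}[Transferring an Oscillation]\label{step}
Let $p$ be $(m,t)$-flat, $n<m$ and $Q=q_{n+1}$. Suppose that $Y$ is large and
\[
a_n(p)\ge1/Y,\qquad N/Q\le Y,\qquad\ln Q\le Y,\qquad Q\ge Y^{1000}.
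\]
Then $t\ge N^{-1}\exp(-CY^{43/s})$.
\end{prop}

\begin{proof}
We construct complex trigonometric polynomials $P_1,P_2$ of degree at most $Y^{43}$ with
\begin{equation}\label{goal}
|P_i|\le C,\qquad\textstyle\int A_{P_i}=0,\qquad|B(P_1,P_2)|\ge Y^2 .
\end{equation}
By polarization, some sum or difference $P$ of their real and imaginary parts then has $|B(P,P)|\ge cY^2$. Lemma \ref{test} forces $2t\|P\|>\eta_m$, and \eqref{cost} finishes the proof.

\emph{Step 1: the phase.} We have $\|v\|_{C^3}\le CQY$. Summing \eqref{cob} along $q_n$ steps gives
\[
\max|v(\omega+q_n\alpha)-v(\omega)|\ge1/Y-t^3\ge1/(2Y).
\]
Since $\|q_n\alpha\|_\T<1/Q$, we get $\max|v'|\ge Q/(2Y)$. As $v'$ has a zero, $\max|v''|\ge Q/Y$. So there is an interval $J$ of length $cY^{-2}$ on which $|v''|\ge Q/(2Y)$. Let $s_0$ be the value of $v'$ at its centre. On the middle half of $J$, the function $v'$ takes all values within $cQY^{-3}$ of $s_0$.

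\emph{Step 2: a dominant small divisor.} By Minkowski's theorem on linear forms, there is a nonzero $(l,k,j)\in\Z^3$ with
\[
|l|\le Y^{13},\qquad|k-ls_0|\le QY^{-4},\qquad|k\alpha+l\rho-j|\le Q^{-1}Y^{-9}.
\]
Recall that
\begin{equation}\label{sep}
\|k\alpha\|_\T>1/(2Q)\qquad\text{for }0<|k|<Q .
\end{equation}
This excludes $l=0$. Multiplying the solution by $\pm\lceil Y^5\rceil$, we obtain integers $L$ and $k_0$ with
\[
Y^5\le L\le2Y^{18},\qquad|k_0/L-s_0|\le QY^{-4},\qquad\|k_0\alpha+L\rho\|_\T\le2Q^{-1}Y^{-4}.
\]
By \eqref{typ}, $\|k_0\alpha+L\rho\|_\T\ge N^{-2}$, which is much larger than $\|N\alpha\|_\T$. So the two cotangents in $\mu(k_0,L)$ have the same sign. Together with \eqref{sep}, this gives
\begin{equation}\label{mu}
|\mu(k_0,L)|\ge cLQY^4,\qquad\sum_{0<|k-k_0|<Q/2}|\mu(k,L)|\le CLQ\ln Q .
\end{equation}

Since $N/L\le QY^{-4}$, there are $\omega_1,\omega_2$ in the middle half of $J$ with
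\[
Lv'(\omega_1)=k_0,\qquad Lv'(\omega_2)=k_0-N .
\]
Let $\chi_i=\cos^{2D}\pi(\omega-\omega_i)$, where $D=\lceil Y^{42}\rceil$. This polynomial has total variation $2$ and $C^2$ norm $O(Y^{84})$. It is at most $e^{-Y^2}\le Q^{-Y}$ where $\|\omega-\omega_i\|_\T\ge Y^{-20}$. Put
\[
P_1=\chi_1(P_L-\theta_1),\qquad P_2=\chi_2(\overline{P_L}-\theta_2),
\]
with constants $\theta_i$ chosen so that $\int A_{P_i}=0$. Since $\chi_i\ge0$ and $A_1\geq c$, \eqref{approx} gives $\theta_i=O(L^{-75})$. Thus
\begin{equation}\label{AP}
A_{P_1}=\chi_1(e(L\xi)+E_1),\quad A_{P_2}=\chi_2(e(-L\xi)+E_2),\quad\|E_i\|_{C^{10}}\le CL^{-75}.
\end{equation}

\emph{Step 3: upper bounds.} For a function $a(\omega)$ put
\begin{gather*}
I(a;l,k)=\int_\T a(\omega)\,e(lv(\omega)-k\omega)\,d\omega,\\
B_l(a,a')=\sum_k\mu(k,l)\,I(\chi_1a;l,k)\,I(\chi_2a';-l,N-k).
\end{gather*}
Then $B(P_1,P_2)=\sum_{l\ne0}B_l(a_l,a'_{-l})$. Here $a_l$ and $a_l'$ are the Fourier coefficients in $\xi$ of $e(L\xi)+E_1$ and $e(-L\xi)+E_2$.

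We use van der Corput's estimates \cite[Chapter VIII, \S1.2]{Stein}. For a real phase $\phi$ with $\phi'$ monotone on an interval, the integral of $a\,e(\phi)$ over that interval is bounded by $C(\sup|a|+\operatorname{var}a)$ times either $(\min|\phi'|)^{-1}$ or $(\min|\phi''|)^{-1/2}$. The second bound, applied on $J$, gives
\begin{equation}\label{vdc}
|I(\chi_ia;l,k)|\le C\Big(\big(Y/(|l|Q)\big)^{1/2}+Q^{-Y}\Big)\|a\|_{C^1}.
\end{equation}

Let $X=C_2|l|QY$, where $C_2$ is a large constant. For $|k|>X$, two integrations by parts bound the two integrals in $B_l$ by $CY^{84}k^{-2}$ times the $C^2$ norms of $a$ and $a'$. Since $|\mu(k,l)|\le C|l|^3k^2$ for these $k$, they contribute at most
\begin{equation}\label{tail}
C|l|^3Y^{168}Q^{-1}\|a\|_{C^2}\|a'\|_{C^2}.
\end{equation}

Split the range $|k|\le X$ into blocks of $Q$ consecutive integers. By \eqref{sep}, the points $k\alpha+l\rho$ of one block are $1/(2Q)$-separated. Apply \eqref{typ} to the two points closest to $\Z$, and do the same for $(k-N)\alpha+l\rho$. This gives
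\begin{equation}\label{sum}
\sum_{|k|\le X}|\mu(k,l)|\le C|l|\,\frac XQ\,\big(l^2X\ln^2X+Q\ln Q\big)\le C|l|^6QY^4 .
\end{equation}
By \eqref{vdc}--\eqref{sum}, $|B_l(a,a')|\le C|l|^6Y^5\|a\|_{C^2}\|a'\|_{C^2}$. The $l$-th coefficient of $E_i$ has $C^2$ norm $O(|l|^{-8}L^{-75})$, by \eqref{AP}. Hence
\[
B(P_1,P_2)=B_L(1,1)+O(1).
\]

\emph{Step 4: the main term.} We split $B_L(1,1)$ according to $k$. The terms with $|k|>X$ contribute $O(1)$, by \eqref{tail}.

Next let $|k|\le X$ and $|k-k_0|\ge Q/2$. Then $|Lv'-k|\ge Q/4$ within distance $Y^{-20}$ of $\omega_1$, so $I(\chi_1;L,k)=O(1/Q)$. By \eqref{vdc} and \eqref{sum}, these terms contribute $O(L^6Y^5Q^{-1/2})=O(1)$.

The terms with $0<|k-k_0|<Q/2$ contribute $O(Y\ln Q)=O(Y^2)$, by \eqref{mu} and \eqref{vdc}.

It remains to treat $k=k_0$. The phase $Lv-k_0\omega$ is stationary at $\omega_1$. For $|\omega-\omega_1|\le Q^{-2/5}$, replace it by its quadratic Taylor polynomial and replace $\chi_1$ by $1$. The error is $O(Y^{42}Q^{-3/5})$. By the first van der Corput bound, the rest of $J$ and the tails of the Fresnel integral contribute $O(YQ^{-3/5})$. The complement of $J$ contributes $O(Q^{-Y})$. Since $Q\ge Y^{1000}$,
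\[
|I(\chi_1;L,k_0)|=|Lv''(\omega_1)|^{-1/2}+O(Y^{42}Q^{-3/5})\ge c(LQY)^{-1/2}.
\]
The same bound holds for $I(\chi_2;-L,N-k_0)$, whose phase is stationary at $\omega_2$. By \eqref{mu}, the term $k=k_0$ has modulus at least $cY^3$. So $|B(P_1,P_2)|\ge cY^3-CY^2$, which proves \eqref{goal}.
\end{proof}

\noindent{\bf Proof of Theorem B.} We show that neither of the two hypotheses on $\alpha$ holds.

Let $t=\exp(-C'q_n^{1/s})$, with $C'$ and $n$ large. If $q_{n+1}\ge t^{-3}$, then Proposition \ref{seed} gives a $p$ within $\eta_n$ of $p_0$ with $a_n(p)>t^3$. Proposition \ref{fail} then gives $\ln q_{n+1}\le t^{-9}$. In either case, $\ln\ln q_{n+1}=O(q_n^{1/s})$.

Now let $\sigma=1001/s$ and $\delta=10^{-5}$. Define $z_n$ by \eqref{rec}, with $z_0$ large. We prove the following two statements by induction.
\begin{itemize}
\item[$(\mathrm I_n)$] $\delta z_n\ge C_1\ln q_n$.
\item[$(\mathrm{II}_n)$] If $q_{n+1}\ge e^{3\delta z_n}$, then $a_n(p)>e^{-3\delta z_n}$ for some $p\in\cS$ with $\|p-p_0\|\le\sum_{j\le n}\eta_j$.
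\end{itemize}
The statements $(\mathrm I_n)$ imply $\alpha\in\cT_\sigma$, and $(\mathrm I_0)$ is trivial.

Assume $(\mathrm I_n)$ and $(\mathrm{II}_n)$. Proposition \ref{fail} with $Y=e^{3\delta z_n}$ gives
\begin{equation}\label{lnQ}
\ln q_{n+1}\le e^{9\delta z_n};
\end{equation}
this is trivial if $q_{n+1}<e^{3\delta z_n}$. Hence $\delta e^{z_n}\ge C_1\ln q_{n+1}$. Moreover,
\begin{equation}\label{lin}
(q_{n+1}/q_n)^\sigma z_n\ge z_n+\sigma z_0\ln(q_{n+1}/q_n).
\end{equation}
Together these give $(\mathrm I_{n+1})$.

Assume next $(\mathrm I_m)$, and both statements for all $n<m$. Put $N=q_m$ and $t=e^{-\delta z_m}$, so that $t\le N^{-C_1}$. Suppose that $(\mathrm{II}_m)$ fails. Then $q_{m+1}\ge t^{-3}\ge e^{3\delta z_0}$, so $N$ is large if $z_0$ is large. Every $p\in\cS$ with $\|p-p_0\|\le\sum_{j<m}\eta_j$ is then $(m,t)$-flat. In particular, Proposition \ref{seed} gives
\begin{equation}\label{cap}
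\delta z_m\le CN^{1/s}.
\end{equation}
For large $z_0$ this rules out $z_m=z_0N^\sigma$. By \eqref{rec}, there is therefore an $n<m$ with
\[
z_m=e^{z_n}(N/Q)^\sigma,\qquad Q=q_{n+1}.
\]
Put $Y=(N/Q)e^{9\delta z_n}$. Then $Y^\sigma\le z_me^{-z_0/2}$.

If $Q<Y^{1000}$, then $N\le Y^{1001}$, and \eqref{cap} gives $\delta z_m\le CY^\sigma$. If $Q\ge Y^{1000}$, then $(\mathrm{II}_n)$ provides an $(m,t)$-flat $p$ with $a_n(p)\ge1/Y$, and $\ln Q\le Y$ by \eqref{lnQ}. Proposition \ref{step} gives $\delta z_m\le\ln N+CY^\sigma$.

Since $\ln N\le\delta z_m/2$, both cases give $\delta z_m\le Cz_me^{-z_0/2}$. This is false for large $z_0$. So $(\mathrm{II}_m)$ holds, and the induction is complete. \hfill$\square$

\section{\bf Applications}

\noindent{\bf Proof of Theorem C.} Part (i) follows at once from Theorems A and B.

For (ii), suppose first that $(\alpha,\rho)$ is stable in $G^s$. By Theorem B, $\alpha\in\cT_{1001/s}$. Hence $\ln q_n\le z_n\le\exp^n(z_0)$, that is, $q_n\le\exp^n(e^{z_0})$.

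Conversely, let $q_n\le\exp^n(C)$ for all $n$, and let $q_{n+1}\ge e^{q_n}$ for $n\ge n_0$. We show that $\alpha\in\cT_\sigma$ for every $\sigma>0$. Write $q_n=\exp^{n-n_0}(t_n)$. The sequence $t_n$ is nondecreasing and bounded, so it has a limit $t$. Put $y_n=\exp^{n-n_0}(t)\ge q_n$.

For large $n$ we have $e^{t_{n+1}}\ge t+1/2$, and so
\[
q_{n+1}\ge\exp^{n-n_0}(t+1/2)\ge y_n^{2/\sigma}.
\]
Thus $(q_{n+1}/q_n)^\sigma\ge q_{n+1}^{\sigma/2}\ge y_n$. For such $n$, the inequality $z_n\ge\ln y_n$ implies $z_{n+1}\ge y_n=\ln y_{n+1}$. A large $z_0$ starts this induction and covers the remaining indices. Now apply Theorem A. \hfill$\square$

\vskip0.1in\noindent{\bf Example 1.} Let $\ln q_{n+1}\le q_n^\beta$ for all large $n$, as in \cite{KWYZ}. Given $\sigma>0$, take $z_0$ large. By \eqref{lin} and the inequality $q_n^{2\beta}\ge2\beta q_n^\beta$ for large $n$, induction gives $z_n\ge2\beta\ln q_n$. So $\alpha\in\bigcap_\sigma\cT_\sigma$.

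\vskip0.1in\noindent{\bf Example 2.} Let $\ln\ln q_{n+1}\sim(\ln q_n)^2$. This $\alpha$ is super-Liouvillean. The numbers $x_n=3\ln\ln\ln q_n$ satisfy $x_{n+1}\le e^{x_n}$ for large $n$, so $q_n\le\exp^n(C)$ for some $C$. By the proof of Theorem C, $\alpha\in\bigcap_\sigma\cT_\sigma$.

\vskip0.1in\noindent{\bf Example 3.} Let $\ln\ln q_{n+1}\sim q_n^{\delta}$ with $0<\delta<1$. The numbers $x_n=q_n^\delta/4$ satisfy $x_{n+1}\ge\exp^2(x_n)$ for large $n$, so no bound $q_n\le\exp^n(C)$ holds. By Theorem C, $(\alpha,\rho)$ is not stable in the analytic class for almost every $\rho$. Yet $\ln\ln q_{n+1}=o(q_n)$, so the obstruction accumulates over several denominators.

\vskip0.1in\noindent{\bf Example 4.} The bound $1/s$ in Theorem A(i) cannot be increased. Let $1/s<\sigma'<\sigma$ and take $z_0$ large. Along a run of partial quotients equal to $1$, $z_n$ is a constant multiple of $q_n^\sigma$. Continue the run until $z_n\ge2q_n^{\sigma'}$. Then choose one partial quotient with
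\[
q_n^{\sigma'}\le\ln\ln q_{n+1}\le2q_n^{\sigma'},
\]
and start a new run. By \eqref{lin}, the resulting $\alpha$ lies in $\cT_\sigma$. It also satisfies the second hypothesis of Theorem B.

\end{document}
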